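\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ve}{\varepsilon}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfn}{\mathsf n}
\newcommand{\one}{\mathbf 1}

\begin{document}

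\title{Non-convergence and universality of small-time diffusion bridges on real-analytic sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Brownian bridges on a compact real-analytic Riemannian manifold converge in law as their duration tends to zero. We show that this fails in sub-Riemannian geometry. We construct a compact real-analytic manifold of step three on which, for a suitable choice of the end point, the bridge follows any prescribed continuous curve in a sphere of minimizing geodesics, up to a time change. We also construct a real-analytic example whose off-diagonal heat kernel has log-periodic oscillations in the second term of its logarithmic asymptotics.
\end{abstract}

\section{Introduction}

Let $\cM$ be a compact sub-Riemannian manifold, and let $\Q^t_{x,y}$ be the law of the diffusion bridge of duration $t$ from $x$ to $y$, reparametrized by $[0,1]$. As $t\searrow0$, these measures satisfy a large deviation principle (LDP) governed by the energy. This is due to Hsu \cite{hsu} in the Riemannian case and to Bailleul \cite{bai} and Inahama \cite{ina} in the sub-Riemannian case. The LDP forces the bridge towards the set of minimizing geodesics. It leaves open the next question: \emph{which minimizer does the bridge choose, and does $\Q^t_{x,y}$ converge?}

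If the minimizer is unique, the bridge converges to it, even when it is abnormal; see \cite{bai, bn}. If there are several, the natural hypothesis is real-analyticity, since for smooth metrics the relevant Laplace integrals can have essentially arbitrary phases (see \cite{ns} and the references there). Hsu \cite{hsu} proved that on an analytic Riemannian manifold $\Q^t_{x,y}$ converges for \emph{every} pair of points. Neel and Sacchelli \cite{ns} extended this to analytic sub-Riemannian manifolds, provided that no minimizer from $x$ to $y$ contains an abnormal segment.

The heat kernel has a parallel history. L\'eandre's formula $2t\log p_t(x,y)\to-d(x,y)^2$ always holds \cite{le}. The finer asymptotics of \cite{ba, bbn, it, ns}, which in the analytic case involve only powers of $t$ and $\log t$, exclude abnormal minimizers. The difficulty of removing this restriction is stressed in \cite{bbn}.

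In this paper we prove that the restriction cannot be removed. On one fixed analytic manifold, the geodesic chosen by the bridge can move along any continuous curve in a sphere of minimizers (Theorem \ref{thm.univ}). The reason is that every bounded polynomial dynamical system can be realized by a bridge, with $\log(1/t)$ playing the role of time (Theorem \ref{thm.flow}). The heat kernel need not be equivalent to any logarithmico-exponential function of $t$ (Theorem \ref{thm.heat}). In these examples all minimizers are analytic normal geodesics, so the effect cannot be blamed on an irregular set of minimizers. To our knowledge, no example of a non-convergent bridge on a compact analytic sub-Riemannian manifold was known.

Several ingredients come from elsewhere. Constraints of the form $\int u^2dq=0$ are the classical source of abnormal minimizers \cite{mo}. Small ball probabilities produce exponentially small hypoelliptic kernels in the work of Ben Arous and L\'eandre \cite{bal} on the diagonal. Rewriting a polynomial differential equation as a quadratic one is a standard device \cite{ke}. To pass from Theorem \ref{thm.flow} to Theorem \ref{thm.univ} we use the universal differential equation of Bournez and Pouly \cite{bp}. Our results have analogues in the chaotic temperature dependence of Gibbs measures \cite{er, ch, gst} and in the oscillations of heat kernels on fractals \cite{ku}, but the mechanisms there are different.

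The paper is arranged as follows. Section \ref{sec.result} states the results. Section \ref{sec.con} constructs the manifold, and Section \ref{sec.prob} gives a formula for its pinned measures. In Section \ref{sec.second} we state a second-order Laplace principle (Theorem \ref{thm.lap}) and deduce the main results from it. Its lower and upper estimates are proved in Sections \ref{sec.lower} and \ref{sec.upper}. Appendix \ref{sec.app} treats Brownian bridges on spheres.

We use the following notation.
\begin{itemize}
\item $\T=\R/2\pi\Z$ and $\one=(1,\dots,1)$. The sine of a vector is taken componentwise.
\item Paths are parametrized by $s\in[0,1]$. We write $[h]$ for the $\frac25$-H\"older seminorm and $\|h\|_*=\|h\|_\infty+[h]$. Spheres and circles are regarded as subsets of Euclidean spaces.
\item For real-valued $h$, we set $\bar h=\int_0^1h\,ds$ and $V(h)=\|h-\bar h\|_2^2$.
\item $\sfn(b,V)=(2\pi V)^{-1/2}e^{-b^2/2V}$ is the Gaussian density.
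\item $C$ and $c$ are positive constants that may change from line to line. They may depend on the manifold and the end point, but not on $t$.
\end{itemize}

\section{Setting and main results}\label{sec.result}

A sub-Riemannian manifold is a connected manifold $\cM$ with a bracket-generating distribution $\cD$ of constant rank and a metric on $\cD$. It is \emph{real-analytic} if all these data are. It has \emph{step three} if brackets of length at most three span every tangent space, while brackets of length at most two do not. We write $\cE(\gamma)$ for the energy of a path and $d$ for the sub-Riemannian distance. A \emph{minimizer} from $x$ to $y$ is an admissible path joining them with $\cE(\gamma)=d(x,y)^2$.

Given a smooth volume, let $\Delta_{\rm sub}={\rm div}\circ{\rm grad}_\cD$, and let $p_t$ be the heat kernel of $\Delta_{\rm sub}/2$. Let $\Q^t_{x,y}$ be the pinned measure of the diffusion generated by $t\Delta_{\rm sub}/2$ on the time interval $[0,1]$. This is the measure studied in \cite{ina}, with $t=\ve^2$ and no drift. We denote by ${\rm dist}$ the uniform distance between paths.

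We say that $x$ and $y$ are \emph{joined by a sphere} $\{\gamma_\omega\}_{\omega\in S^{n-1}}$ if $\omega\mapsto\gamma_\omega$ is a homeomorphism onto the set of minimizers from $x$ to $y$, and every $\gamma_\omega$ is real-analytic and is both a normal and an abnormal extremal. Given a curve $t\mapsto\omega(t)$ in $S^{n-1}$, we say that the bridge \emph{follows} $\gamma_{\omega(t)}$ if for every $\delta>0$ there is $c>0$ such that
\begin{equation}\label{eq.follow}
\Q^t_{x,y}\bigl(\{\gamma:\ {\rm dist}(\gamma,\gamma_{\omega(t)})>\delta\}\bigr)\le\exp(-c\,t^{-3/7})
\qquad\text{for all small }t.
\end{equation}

\begin{theorem}\label{thm.univ}
For every $n\ge2$ there exist a compact real-analytic sub-Riemannian manifold $\cM$ of step three and a point $x\in\cM$ with the following property.

For every continuous curve $\Gamma\colon[0,\infty)\to S^{n-1}$, there are a point $y\in\cM$, joined to $x$ by a sphere $\{\gamma_\omega\}_{\omega\in S^{n-1}}$, and a decreasing homeomorphism $\varphi\colon(0,t_0]\to[0,\infty)$ such that the bridge from $x$ to $y$ follows $\gamma_{\Gamma(\varphi(t))}$.

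In particular, for every non-empty compact connected set $\mathcal C\subset S^{n-1}$ there is such a point $y$ for which the set of weak limit points of $\Q^t_{x,y}$ as $t\searrow0$ is $\{\delta_{\gamma_\omega}:\omega\in\mathcal C\}$.
\end{theorem}

For polynomial dynamics the time change is explicit. Let $F$ be a polynomial vector field on $\R^j$, where $j\ge n\ge2$, and let $\Phi_\tau$ be its local flow. Let $\cK$ be the set of $\theta\in\R^j$ such that, for all $\tau\ge0$, the point $\Phi_\tau(\theta)$ exists, lies in $[-1,1]^j$, and has its first $n$ coordinates on the unit sphere. We denote these coordinates by $\omega_\theta(\tau)\in S^{n-1}$. The basic example is a vector field on $\R^n$ tangent to $S^{n-1}$, for which $\cK=S^{n-1}$.

\begin{theorem}\label{thm.flow}
For every such $F$ there exist a compact real-analytic sub-Riemannian manifold $\cM$ of step three, points $x$ and $y_\theta$ $(\theta\in\cK)$, and constants $\lambda,t_0,c_0>0$ such that the following hold for every $\theta\in\cK$.
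\\
{\rm (i)} The points $x$ and $y_\theta$ are joined by a sphere $\{\gamma_\omega\}_{\omega\in S^{n-1}}$.
\\
{\rm (ii)} The bridge from $x$ to $y_\theta$ follows $\gamma_{\omega_\theta(\lambda\log(t_0/t))}$.
\\
{\rm (iii)} $\log p_t(x,y_\theta)=-d(x,y_\theta)^2/2t-(c_0+o(1))\,t^{-3/7}$ as $t\searrow0$.
\end{theorem}

For instance, if $F$ generates the rotations of $S^1$, the bridge revolves forever around a circle of minimizers, at constant speed in $\log t$.

\begin{theorem}\label{thm.heat}
There exist a compact real-analytic sub-Riemannian manifold of step three, two points $x,y$, and a positive, continuous, periodic, non-constant function $\Psi_0$ such that
\[
\log p_t(x,y)=-\frac{d(x,y)^2}{2t}-\frac{\Psi_0(\log t)+o(1)}{t^{3/7}}
\qquad\text{as }t\searrow0 .
\]
\end{theorem}

Hardy's logarithmico-exponential functions are eventually monotone, so this heat kernel is not equivalent to any of them.

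\begin{remark}\label{rem.vol}
The three theorems hold for every smooth volume. Indeed, if the volume is multiplied by $e^{2b}$, the new sub-Laplacian is conjugate, through multiplication by $e^b$, to the old one plus a bounded potential. By the Feynman--Kac formula, $p_t$ and $\Q^t_{x,y}$ change by bounded factors. It is therefore enough to treat one volume.
\end{remark}

\begin{remark}
The exponent $3/7$ is a feature of our construction, and we have not optimized the dimension, which is $20$ for the rotation and for Theorem \ref{thm.heat}. Our manifolds are not equiregular. We do not know whether the same phenomena occur on Carnot groups.
\end{remark}

\section{Construction of the manifold}\label{sec.con}

Here is the idea. The manifold is a torus bundle over a Riemannian base. The minimizing geodesics of the base carry a label $\omega\in S^{n-1}$ and a further parameter $\sigma\ge0$, and only those with $\sigma=0$ lift to paths with the right end point. One fibre coordinate forces a Brownian component to stay within $\sigma^{5N/2}$ of a bump of height $\sigma^N$, where $N$ is a large integer. The bump costs about $\sigma^{2N}/t$ and the confinement costs about $t/\sigma^{5N}$. The bridge balances the two by choosing $\sigma^N\asymp t^{2/7}$. The same constraint forces other small components to solve the equation $\dot\theta=F(\theta)$ for a time of about $\log(1/\sigma)$, and to copy the result into $\omega$.

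\subsection{Definition}

Let $D=\max(1,\deg F)$. Define $\iota(\theta)=(2+\theta^\nu)_{1\le|\nu|\le D}\in\R^k$, where the monomials $\theta^\nu$ are listed starting with $\theta_1,\dots,\theta_n$. Let $\Pi\colon\R^k\to\R^n$ be the projection onto the first $n$ coordinates. The derivative of $\theta^\nu$ along $F$ has degree less than $2D$. Hence there is a polynomial map $G\colon\R^k\to\R^k$ of degree at most two such that
\[
\frac{d}{d\tau}\iota(\Phi_\tau\theta)=G(\iota(\Phi_\tau\theta)).
\]
For $\theta\in\cK$ and $\tau\ge0$, the point $\iota(\Phi_\tau\theta)$ lies in $[1,3]^k$, and its image under $\Pi$ is $2\cdot\one+\omega_\theta(\tau)$.

Let $\hat G(\rho,\zeta)=\rho^2G(\zeta/\rho)$, which is a vector of quadratic forms. Let $L$ be a Lipschitz constant of $G$ on $[0,4]^k$. We fix an even integer $N\ge5(L+9)$ and a number $\mu\in\{0,\frac12\}$.

Let $\cA=S^n\times S^2\times\T\times\T^k$, with the standard product metric. We write its points as $m=(\beta,\tilde\beta,\psi_0,\psi)$, where $\beta=(\beta_0,\beta^\perp)=(\beta_0,\beta_1,\dots,\beta_n)$ and $\tilde\beta=(\tilde\beta_0,\tilde\beta_1,\tilde\beta_2)$. On $\cA$ we define
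\[
\sfs=\sin2\psi_0,\quad \sfc=\cos2\psi_0,\quad
\Sigma=\tfrac14(\sfs-\tilde\beta_1),\quad f=\Sigma^N,\quad \rho=\Sigma^{N+3}.
\]
Note that $|\rho|\le f\le\frac14$. Put $l=2k+n$. For $w=(v,\eta,\tilde\eta)\in\R^k\times\R^k\times\R^n=\R^l$ and $\zeta\in\R^k$, define $R^0(m,w,\zeta)=(R_1,R_2,R_3)$ by
\begin{align*}
R_1&=(\Sigma^2+\sfc^2)\,\rho\,\bigl(\sfs\,v-(N+3)\pi\sfc\,\zeta\bigr)+\pi\sfs^2\sfc\,\hat G(\rho,\zeta),\\
R_2&=\rho\,\bigl(\zeta-2\rho(\one+\sin\psi)-\sfc\,\eta\bigr),\\
R_3&=\rho\,\bigl(\Pi\zeta-\rho(2\cdot\one+\sqrt2\,\beta^\perp)-(\sfc-\sfs)\,\tilde\eta\bigr).
\end{align*}
Each component is a quadratic form in $(\rho,w,\zeta)$ whose coefficients are analytic functions of $m$. Set $R(m,w,\zeta)=R^0(m,\sin w,\sin\zeta)$ and
\begin{equation}\label{eq.Q}
Q(m,u,w,\zeta)=|e^{iu}-e^{if}|^2+|R|^2-f^5(1+\mu\beta_1).
\end{equation}
This is an analytic function on $\cA\times\T\times\T^l\times\T^k$. Let $\ell=1+\sup|Q|$ and
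\[
\cB=\cA\times\T\times\T^l\times\T^{k+1}\ni(m,u,w,q),\qquad
\cM=\cB\times\T^k\times(\R/\ell\Z)\ni(m,u,w,q,\zeta,z),
\]
where $q=(q_0,\dots,q_k)$. We define $\cD$ by the equations
\begin{equation}\label{eq.D}
d\zeta_i=\sin v_i\,dq_i\quad(1\le i\le k),\qquad dz=Q\,dq_0,
\end{equation}
and give it the metric lifted from the product metric of $\cB$. Put $X_i=\partial_{q_i}+\sin v_i\,\partial_{\zeta_i}$ and $X_0=\partial_{q_0}+Q\,\partial_z$. These fields preserve the product volume, for which
\[
\Delta_{\rm sub}=\Delta_\cA+\partial_u^2+\Delta_w+\sum_{i=0}^kX_i^2 .
\]
Bracketing $X_i$ once and twice with $\partial_{v_i}$ gives $\cos v_i\,\partial_{\zeta_i}$ and $-\sin v_i\,\partial_{\zeta_i}$. Bracketing $X_0$ once and twice with $\partial_u$ gives $2\sin(u-f)\partial_z$ and $2\cos(u-f)\partial_z$. So brackets of length at most three span. At the points where $\Sigma,u,w,\zeta$ all vanish, we have $Q=0$ and $dQ=0$, and brackets of length two do not produce $\partial_z$. Thus $\cM$ is a compact real-analytic sub-Riemannian manifold of step three.

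\subsection{Minimizers}

Fix $\theta\in\cK$, and define $\psi^\theta\in[-\frac\pi3,\frac\pi3]^k$ by $2(\one+\sin(\psi^\theta/2))=\iota(\theta)$. For $\omega\in S^{n-1}$ and $\phi\in S^1$, let
\[
m^{\omega,\phi}_s=\bigl((\cos\pi s,\ \omega\sin\pi s),\ (\cos\pi s,\ \phi\sin\pi s),\ \pi s/2,\ s\psi^\theta\bigr).
\]
These paths have common end points $m_0$ and $m_1$, and they are all the minimizing geodesics of $\cA$ between them. Along $m^{\omega,\phi}$,
\[
\sfs=\sin\pi s,\qquad\sfc=\cos\pi s,\qquad\Sigma=\sigma\sin\pi s,\qquad\text{where }\sigma:=\tfrac14(1-\phi_1)\in[0,\tfrac12].
\]
Set $x=(m_0,0,0,0,0,0)$ and $y_\theta=(m_1,0,0,\one,0,0)$.

\begin{lemma}\label{lem.min}
We have $d(x,y_\theta)^2=d_\cA(m_0,m_1)^2+k+1$. The points $x$ and $y_\theta$ are joined by the sphere of paths
\[
\gamma_\omega(s)=(m^{\omega,(1,0)}_s,0,0,s\one,0,0),\qquad\omega\in S^{n-1}.
\]
\end{lemma}

\begin{proof}
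An admissible path has the same energy as its projection to $\cB$. The minimizing geodesics of $\cB$ between the projections of $x$ and $y_\theta$ are $(m^{\omega,\phi}_s,0,0,s\one)$. The lift of such a geodesic has $\zeta\equiv0$ and $z_1=\int_0^1Q\,ds$, where
\[
Q\ge2(1-\cos f)-\tfrac32f^5\ge\tfrac12f^2 .
\]
If $\sigma>0$, then $0<z_1<\ell$. If $\sigma=0$, then $Q\equiv0$. So the lift ends at $y_\theta$ exactly when $\sigma=0$. This gives the distance and the set of minimizers.

Covectors pulled back from $\cB$ are preserved by the sub-Riemannian Hamiltonian flow, so lifts of geodesics of $\cB$ are normal. Since $Q$ and $dQ$ vanish along $\gamma_\omega$, the covector $dz$ annihilates the differential of the end-point map, so $\gamma_\omega$ is also abnormal.
\end{proof}

\subsection{The equation $R^0=0$}

For $\sigma\in(0,\frac12]$, define
\[
T_\sigma(s)=\frac1{2(1-\sigma^2)}\log\frac{\sigma^2\sin^2\pi s+\cos^2\pi s}{\sigma^2}\ \ge0,\qquad T(\sigma)=T_\sigma(\tfrac14).
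\]
Then $T_\sigma(\frac12)=0$. Along $m^{\omega,\phi}$ we have $T_\sigma'=-\pi\sfs\sfc/(\Sigma^2+\sfc^2)$ and $\Sigma^2+\sfc^2\ge\sigma^2+\frac34\sfc^2$. Consequently
\begin{equation}\label{eq.T}
|T_\sigma'|\le C\sigma^{-1},\qquad|T_\sigma''|\le C\sigma^{-2},\qquad
T(\sigma)=\log(1/\sigma)-\log\sqrt2+o(1)\quad(\sigma\searrow0).
\end{equation}
Also $\sfs\rho'=(N+3)\pi\sfc\rho$ along $m^{\omega,\phi}$. Hence, if $\zeta=\rho\xi$ and $v=\zeta'$, then
\begin{equation}\label{eq.R1}
R_1=(\Sigma^2+\sfc^2)\,\rho^2\,\sfs\,\bigl(\xi'-T_\sigma'\,G(\xi)\bigr).
\end{equation}
Moreover, $\sfc$ vanishes at $s=\frac12$ and $\sfc-\sfs$ vanishes at $s=\frac14$, so
\begin{equation}\label{eq.R23}
R_2|_{s=1/2}=\rho^2\bigl(\xi(\tfrac12)-\iota(\theta)\bigr),\qquad
R_3|_{s=1/4}=\rho^2\bigl(\Pi\xi(\tfrac14)-2\cdot\one-\omega\bigr).
\end{equation}

\begin{lemma}\label{lem.exact}
Suppose that $\sigma>0$ and $\omega=\omega_\theta(T(\sigma))$. Then there is a $C^1$ path $\hat w=(\hat v,\hat\eta,\hat{\tilde\eta})$, vanishing at $s=0$ and $s=1$, such that with $\hat\zeta=\int_0^\cdot\hat v$,
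\[
R^0(m^{\omega,\phi},\hat w,\hat\zeta)\equiv0,\qquad\|\hat w\|_{C^1}\le C\sigma^{N+1},\qquad
\hat\zeta(1)=0,\qquad\hat\zeta_i(\tfrac12)\ge\sigma^{N+3}\quad(1\le i\le k).
\]
\end{lemma}

\begin{proof}
Let $\xi(s)=\iota(\Phi_{T_\sigma(s)}\theta)$, $\hat\zeta=\rho\xi$ and $\hat v=\hat\zeta'$. Then $R_1=0$ by \eqref{eq.R1}, and $\|\xi\|_{C^2}\le C\sigma^{-2}$ by \eqref{eq.T}. Set
\[
\hat\eta=\rho\,\frac{\xi-2(\one+\sin\psi)}{\sfc},\qquad
\hat{\tilde\eta}=\rho\,\frac{\Pi\xi-2\cdot\one-\sqrt2\beta^\perp}{\sfc-\sfs},
\]
so that $R_2=R_3=0$. Each denominator has a single zero in $[0,1]$, which is simple, and the numerator vanishes there. So the $C^1$ norm of each quotient is at most $C$ times the $C^2$ norm of its numerator. The remaining claims follow from $\rho=\sigma^{N+3}\sin^{N+3}\pi s$ and $\xi_i\ge1$.
\end{proof}

\begin{lemma}\label{lem.stab}
Let $\sigma>0$ be sufficiently small, let $w=(v,\eta,\tilde\eta)$ be a continuous path, and let $\zeta=\int_0^\cdot v$. If $\|R^0(m^{\omega,\phi},w,\zeta)\|_\infty\le\sigma^{2N+9+L}$, then $|\omega-\omega_\theta(T(\sigma))|\le C\sigma$.
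\end{lemma}

\begin{proof}
On $[\frac14,\frac12]$ we have $\rho\ge c\sigma^{N+3}$. Put $\xi=\zeta/\rho$ there. By \eqref{eq.R1} and \eqref{eq.R23}, the three quantities
\[
|\xi'-T_\sigma'G(\xi)|,\qquad|\xi(\tfrac12)-\iota(\theta)|,\qquad|\Pi\xi(\tfrac14)-2\cdot\one-\omega|
\]
are at most $C\sigma^{1+L}$. The function $T_\sigma$ is monotone on $[\frac14,\frac12]$. Gronwall's inequality, applied backwards from $s=\frac12$, gives
\[
|\xi(s)-\iota(\Phi_{T_\sigma(s)}\theta)|\le C\sigma^{1+L}e^{LT(\sigma)}\le C\sigma
\]
as long as $\xi$ stays in $[0,4]^k$. For small $\sigma$ this bound keeps $\xi$ in that cube. Now take $s=\frac14$.
\end{proof}

Finally, let $a\in(0,1]$, and suppose that $f(m)$, $f(\hat m)$, $|w|$, $|\hat w|$, $|\zeta|$ and $|\hat\zeta|$ are all at most $Ca$. Then $|\rho(m)-\rho(\hat m)|\le Ca|m-\hat m|$. Since $R^0$ is quadratic in $(\rho,w,\zeta)$, we obtain
\begin{equation}\label{eq.lip}
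|R(m,w,\zeta)-R^0(\hat m,\hat w,\hat\zeta)|\le C\bigl(a^2|m-\hat m|+a|w-\hat w|+a|\zeta-\hat\zeta|+a^4\bigr).
\end{equation}

\section{Preliminaries from stochastic analysis}\label{sec.prob}

From now on $\ve=\sqrt t$ is small.

\subsection{Known results}

Below, $B$ denotes a standard Brownian bridge from $0$ to $0$ on $[0,1]$.

\begin{enumerate}
\item[{\bf (a)}] On a compact sub-Riemannian manifold, $\Q^t_{x,y}$ satisfies an LDP with speed $t$ and good rate function $\frac12(\cE-d(x,y)^2)$. This holds in the uniform topology and in the $\frac25$-H\"older topology \cite[Theorem 2.1 and Remark 2.3]{ina}; see also \cite{bai}. The pinned measures depend weakly continuously on $y$; see \cite[Section 1]{bmn}.

\item[{\bf (b)}] On a compact Riemannian manifold, $c\le e^{d(x,y)^2/2t}p_t(x,y)\le Ct^{-C}$ for all $x,y$ and $t\le1$ \cite[Chapter 5]{hsubk}.

\item[{\bf (c)}] Let $Y$ be a continuous centred Gaussian process with $Y_0=0$ and $\E(Y_s-Y_{s'})^2\le|s-s'|$. Then $\PP(\|Y\|_*>r)\le Ce^{-cr^2}$, with universal constants \cite[Appendix A]{fv}.

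\item[{\bf (d)}] As $r\searrow0$, we have $\log\PP(\|B\|_2^2\le r)\sim-1/(8r)$ and $\PP(\|B\|_\infty\le r)\ge e^{-C/r^2}$. Anderson's inequality gives $\PP(\|B-g\|_2\le r)\le\PP(\|B\|_2\le r)$ for every deterministic $g$. See \cite{ls}.

\item[{\bf (e)}] If $g\in C^2$ vanishes at $0$ and $1$, the Cameron--Martin formula reads
\[
\E[\Lambda(\ve B)]=e^{-\|g'\|_2^2/2\ve^2}\,\E\Bigl[\Lambda(g+\ve B)\exp\Bigl(\ve^{-1}\!\int_0^1g''B\,ds\Bigr)\Bigr]
\]
for every non-negative functional $\Lambda$. For $g\in C^1$ vanishing at $0$ and $1$, one also has
$\PP(\|\ve B-g\|_\infty\le r)\ge e^{-\|g'\|_2^2/2\ve^2}\,\PP(\|\ve B\|_\infty\le r)$. See \cite{ls}.
\end{enumerate}

Let $m$ be a path in $\cA$ from $m_0$ to $m_1$. We define its \emph{labels} $\omega$ and $\phi$ as the directions of $\beta^\perp_{1/2}$ and of $(\tilde\beta_1,\tilde\beta_2)_{1/2}$, and we put $\sigma=\frac14(1-\phi_1)$. They are defined almost surely under all the measures we consider. The next lemma is proved in Appendix \ref{sec.app}.

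\begin{lemma}\label{lem.sphere}
Let $m$ be the Brownian bridge of duration $t$ on $\cA$ from $m_0$ to $m_1$. Then $(\omega,\phi)$ is uniformly distributed on $S^{n-1}\times S^1$, and
\[
\PP\bigl(\|m-m^{\omega,\phi}\|_\infty>r\bigr)\le C\ve^{-C}e^{-cr^2/\ve^2}\qquad(\ve\le r\le1).
\]
\end{lemma}

\subsection{A formula for the pinned measure}

Under $\PP$, let $m$ be as in Lemma \ref{lem.sphere}. Let $u/\ve$, the components of $w/\ve$, and $B^1,\dots,B^k$ be standard Brownian bridges. All these processes are independent. For $1\le i\le k$, put $h_i=\sin v_i$ and
\begin{equation}\label{eq.zeta}
\zeta_i(s)=\int_0^sh_i\,ds'+\ve\int_0^sh_i\,dB^i-\frac{\bar h_i+\ve\int_0^1h_i\,dB^i}{V(h_i)}\int_0^sh_i(h_i-\bar h_i)\,ds'.
\end{equation}
Put $h_0(s)=Q(m_s,u_s,w_s,\zeta_s)$ and
\[
W=\prod_{i=0}^k\sfn\bigl(\bar h_i,\ve^2V(h_i)\bigr)\ \le\ W^*=\prod_{i=0}^k\bigl(\ve^2V(h_i)\bigr)^{-1/2}.
\]
We also introduce
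\[
\Xi=\sum_{i=1}^k\Bigl(\|h_i\|_\infty^{-1}\Bigl\|\int_0^\cdot h_i\,dB^i\Bigr\|_*+V(h_i)^{-1/2}\Bigl|\int_0^1h_i\,dB^i\Bigr|\Bigr).
\]
By {\bf (c)}, $\PP(\Xi>r\mid m,u,w)\le Ce^{-cr^2}$. The Cauchy--Schwarz inequality, applied to the last integral in \eqref{eq.zeta}, gives
\begin{equation}\label{eq.zerr}
\Bigl\|\zeta_i-\int_0^\cdot h_i\Bigr\|_*\le C\|h_i\|_\infty\bigl(|\bar h_i|\,V(h_i)^{-1/2}+\ve\,\Xi\bigr).
\end{equation}

\begin{lemma}\label{lem.mom}
For every $p\ge1$, we have $\E[(W^*)^p]\le C_p\ve^{-C_p}$.
\end{lemma}

\begin{proof}
For $i\ge1$, and for $i=0$ after conditioning on $(m,w,\zeta)$, the function $h_i$ has the form
\[
h(s)=b\sin(\ve B_s-g_s)+\tilde g_s,
\]
where $b\in\{1,2\}$ and $g,\tilde g$ are deterministic. Fix $p\in\mathbb N$ and disjoint closed intervals $I_0<\dots<I_p$ of positive length in $(0,1)$.

Suppose that $V(h)=\frac12\iint(h(s)-h(s'))^2ds\,ds'\le r^4$. By Chebyshev's inequality, at least half of the tuples $(s_i)\in\prod I_i$ satisfy $|h(s_i)-h(s_0)|\le C_pr^2$ for all $i$.

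Now fix a tuple. Given the path up to time $s_{i-1}$, the variable $\ve B_{s_i}$ is Gaussian with standard deviation in $[c_p\ve,1]$. The preimage under the sine of an interval of length $r^2$ has measure at most $Cr$ in each period. Hence the tuple satisfies the above inequalities with probability at most $C_p(r/\ve)^p$.

By Fubini's theorem, $\PP(V(h)\le r^4)\le C_p(r/\ve)^p$, uniformly in $g$ and $\tilde g$. As $p$ is arbitrary, H\"older's inequality completes the proof.
\end{proof}

Let $\cN$ be the set of paths from $x$ to $y_\theta$ along which the real lift of $(u,w,q,\zeta,z)$ starting at $0$ ends at $(0,0,\one,0,0)$. This set is open and closed, and it contains all minimizers.

\begin{lemma}\label{lem.rep}
For every Borel set $E$ of paths in $\cA$,
\begin{equation}\label{eq.rep}
p_t(x,y_\theta)\,\Q^t_{x,y_\theta}(\cN\cap\{m\in E\})=\Theta_t\,\E[W;\,m\in E].
\end{equation}
Here $\Theta_t$ does not depend on $E$, and $\log\Theta_t=-d(x,y_\theta)^2/2t+O(\log(1/t))$.
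\end{lemma}

\begin{proof}
The diffusion projects to Brownian motion on $\cB$, and $(\zeta,z)$ is recovered by integrating \eqref{eq.D}. There is no It\^o correction. In particular, the integral of the heat kernel of $\cM$ over a fibre is the heat kernel of $\cB$.

Integrate the measure $p_t(x,y')\Q^t_{x,y'}$ over $y'$ in the fibre of $y_\theta$. The result is the heat kernel of $\cB$ times the law of the lifted bridge of $\cB$, because on every interval $[0,s]$ with $s<1$ the two measures have the same density with respect to the unpinned law.

Restrict this measure to paths whose lift of $(u,w,q)$ ends at $(0,0,\one)$. Its mass becomes
\[
\Theta_t=p^\cA_t(m_0,m_1)\,(2\pi t)^{-(l+k+2)/2}e^{-(k+1)/2t},
\]
which has the stated asymptotics by {\bf (b)} and Lemma \ref{lem.min}. After normalization, $(m,u,w)$ has law $\PP$, and $q_i(s)=s+\ve B^i_s$ with independent bridges $B^0,\dots,B^k$.

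Given $(m,u,w)$, the end values of the $\zeta_i$ are independent Gaussian variables with means $\bar h_i$ and variances $\ve^2V(h_i)$. Condition them to equal $Z_1,\dots,Z_k$. By Gaussian regression, $\zeta_i$ is then given by \eqref{eq.zeta} with $Z_i$ subtracted from the numerator of the fraction. Given all this, the end value $Z_0$ of $z$ is Gaussian with mean $\bar h_0$ and variance $\ve^2V(h_0)$.

Consequently, for almost every $Z$ near $0$, the analogue of \eqref{eq.rep} holds for the end point with fibre coordinates $Z$, with weight $\prod_i\sfn(\bar h_i-Z_i,\ve^2V(h_i))$. Test it against a bounded continuous function of $m$. The left side is continuous in $Z$ by {\bf (a)}. The right side is continuous at $Z=0$ by uniform integrability, since the proof of Lemma \ref{lem.mom} is uniform in $Z$. So the identity holds at $Z=0$.
\end{proof}

\section{A second-order Laplace principle}\label{sec.second}

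We introduce the scales
\begin{equation}\label{eq.scales}
a=t^{2/7},\qquad\ve=a^{7/4},\qquad\kappa=t^{-3/7}=a^{-3/2}=\frac{a^2}{\ve^2}=\frac{\ve^2}{a^5}.
\end{equation}
We attach to a path the rescaled label $\alpha=\sigma^N/a$. Set $\lambda=2/(7N)$, $\tau_t=\lambda\log(1/t)$, and
\[
A=\frac12\int_0^1\Bigl(\frac{d}{ds}\sin^N\pi s\Bigr)^2ds,\qquad
H(\omega)=\int_0^1\sin^{5N}(\pi s)\,(1+\mu\omega_1\sin\pi s)\,ds>0 .
\]
Extend $\omega_\theta$ continuously to negative times in any way. For $\alpha>0$ define
\begin{align*}
\Omega(\tau,\alpha)&=\omega_\theta\bigl(\tau-N^{-1}\log\alpha-\log\sqrt2\bigr),\\
J_\tau(\alpha)&=A\alpha^2+\frac1{8\alpha^5H(\Omega(\tau,\alpha))},\qquad\Psi(\tau)=\min_{\alpha>0}J_\tau(\alpha).
\end{align*}
The function $\Psi$ is continuous, bounded and positive. The minimum is attained in a compact subset of $(0,\infty)$ that does not depend on $\tau$. Since $\omega_\theta$ is Lipschitz on $[0,\infty)$, \eqref{eq.T} gives
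\begin{equation}\label{eq.Om}
\omega_\theta\bigl(T((\alpha a)^{1/N})\bigr)=\Omega(\tau_t,\alpha)+o(1)
\end{equation}
as $t\searrow0$, locally uniformly in $\alpha>0$. For $\delta\in(0,1]$, let
\[
E_{t,\delta}=\{m:\ J_{\tau_t}(\alpha)\ge\Psi(\tau_t)+\delta\ \text{ or }\ |\omega-\Omega(\tau_t,\alpha)|\ge\delta\}.
\]

\begin{theorem}\label{thm.lap}
Let $\theta\in\cK$. As $t\searrow0$, the following hold.
\\
{\rm (i)} $\log p_t(x,y_\theta)=-d(x,y_\theta)^2/2t-\kappa\,(\Psi(\tau_t)+o(1))$.
\\
{\rm (ii)} $\Q^t_{x,y_\theta}(m\in E_{t,\delta})\le\exp(-\kappa(\delta-o(1)))$ for every $\delta\in(0,1]$.
\end{theorem}

\begin{proof}
Let $K=(d(x,y_\theta)^2+2)^{1/2}$. Paths with $[m]\ge K$ have energy at least $K^2$. So by {\bf (a)}, the event $\cN\cap\{[m]\le K\}$ has probability at least $1-e^{-c/t}$ under $\Q^t_{x,y_\theta}$. In Sections \ref{sec.lower} and \ref{sec.upper} we prove that
\begin{align}
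\E[W]&\ge e^{-\kappa(\Psi(\tau_t)+o(1))},\label{eq.low}\\
\E[W;\,[m]\le K]&\le e^{-\kappa(\Psi(\tau_t)-o(1))},\label{eq.up1}\\
\E[W;\,[m]\le K,\ m\in E_{t,\delta}]&\le e^{-\kappa(\Psi(\tau_t)+\delta-o(1))}.\label{eq.up2}
\end{align}
By Lemma \ref{lem.rep}, the first two bounds give (i), and the first and third give (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flow}]
Take $\mu=0$. Part (i) is Lemma \ref{lem.min}. Since $H$ is constant, $J_\tau$ does not depend on $\tau$ or $\theta$. It is strictly convex, with a unique minimum point $\alpha_*$. Part (iii) follows with $c_0=J_\tau(\alpha_*)$.

Define $t_0$ by $\lambda\log t_0=-N^{-1}\log\alpha_*-\log\sqrt2$, and let $\delta'>0$. By Theorem \ref{thm.lap}(ii), outside an event of probability at most $e^{-c\kappa}$, the label $\alpha$ is close to $\alpha_*$ and
\[
|\omega-\omega_\theta(\lambda\log(t_0/t))|\le\delta' .
\]
By {\bf (a)}, outside an event of probability at most $e^{-c/t}$, the path is within $\delta'$ of some minimizer $\gamma_{\omega'}$. In that case $|\omega-\omega'|\le C\delta'$. Taking $\delta'$ small gives \eqref{eq.follow}.
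\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.heat}]
Take $n=j=2$, $F(\theta)=(-\theta_2,\theta_1)$, $\theta=(1,0)$ and $\mu=\frac12$. Then $\omega_\theta(\tau)=(\cos\tau,\sin\tau)$, and we use this formula for all $\tau\in\R$. So $\Psi$ is $2\pi$-periodic. By Theorem \ref{thm.lap}(i), it remains to show that $\Psi$ is not constant.

The function $H$ attains its maximum $H_+$ only at $\omega=(1,0)$. Let $\alpha_+$ be the unique minimum point of $A\alpha^2+1/(8\alpha^5H_+)$, and let $\Psi_+$ be the minimum value. Then $J_\tau(\alpha)\ge\Psi_+$, with equality exactly when $\alpha=\alpha_+$ and $\Omega(\tau,\alpha_+)=(1,0)$. The last condition holds for some $\tau$ but not for all. Hence $\Psi_0(r)=\Psi(-\lambda r)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.univ}]
We use the following theorem of Bournez and Pouly \cite{bp}. There is a fixed polynomial vector field $P$ on some $\R^{N_0}$ such that, for all continuous functions $g\colon\R\to\R$ and $e\colon\R\to(0,\infty)$, the equation $Y'=P(Y)$ has a solution on $\R$ whose first component differs from $g$ by at most $e$ at all times.

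Take $n$ copies of this equation. Given $\Gamma$, we obtain a solution $Y\colon[0,\infty)\to\R^{nN_0}$ of a fixed polynomial system, in which a fixed vector $U$ of $n$ coordinates satisfies $|U(r)-\Gamma(r)|\le e^{-r}/4$. Put
\[
\omega=\frac U{|U|},\qquad\nu=\frac1{2|U|},\qquad\chi=\frac1{1+|Y|^2},\qquad
\vartheta=(\omega,\nu,\chi,\chi Y).
\]
The curve $\vartheta$ stays in $[-1,1]^j$, where $j=n+2+nN_0$. We have
\[
\omega'=2\nu\,(U'-\langle\omega,U'\rangle\omega),\qquad\nu'=-2\nu^2\langle\omega,U'\rangle,\qquad\chi'=-2\chi^2\langle Y,Y'\rangle,
\]
and $Y=\chi^{-1}(\chi Y)$. Thus $\vartheta'$ is a fixed polynomial in $\vartheta$ and $\chi^{-1}$. So there are an integer $p\ge1$ and a polynomial vector field $F$, both independent of $\Gamma$, with $\chi^p\vartheta'=F(\vartheta)$.

Let $S$ solve $S'=\chi(S)^p$ with $S(0)=0$. Since $\chi$ is continuous with values in $(0,1]$, the function $S$ is an increasing homeomorphism of $[0,\infty)$. The curve $\vartheta\circ S$ is an orbit of $F$. Therefore $\theta=\vartheta(0)$ belongs to $\cK$, and $|\omega_\theta(\tau)-\Gamma(S(\tau))|\to0$ as $\tau\to\infty$. The first assertion now follows from Theorem \ref{thm.flow} for this $F$, with $y=y_\theta$ and $\varphi(t)=S(\lambda\log(t_0/t))$.

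For the second assertion, note that $\mathcal C$ is connected and compact. For every $i$, it therefore contains a finite $1/i$-dense sequence with steps shorter than $1/i$, starting at any given point of $\mathcal C$. Concatenate these sequences and join consecutive points by shortest arcs. This gives a curve $\Gamma$ whose set of limit points at infinity is $\mathcal C$.
\end{proof}

\section{Lower estimate}\label{sec.lower}

In this section we prove \eqref{eq.low}. Let $\hat\alpha$ minimize $J_{\tau_t}$, so that $c\le\hat\alpha\le C$. Put $\hat\sigma=(\hat\alpha a)^{1/N}$, and choose $\hat\phi\in S^1$ with $\frac14(1-\hat\phi_1)=\hat\sigma$. Let
\[
\hat\omega=\omega_\theta(T(\hat\sigma)),\qquad\hat m=m^{\hat\omega,\hat\phi},\qquad\hat f=\hat\sigma^N\sin^N\pi s .
\]
Let $\hat w$ and $\hat\zeta$ be given by Lemma \ref{lem.exact}. Consider the event
\[
\cG_0=\{\|m-\hat m\|_\infty\le a^{8/5},\ \ \|w-\hat w\|_\infty\le a^{9/4},\ \ \Xi\le C_0\},
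\]
which is independent of $u$. The constant $C_0$ is chosen so that the last condition has conditional probability at least $\frac12$ given $(m,u,w)$.

\begin{lemma}\label{lem.G0}
We have $\PP(\cG_0)\ge e^{-o(\kappa)}$. Uniformly on $\cG_0$,
\[
\prod_{i=1}^k\sfn(\bar h_i,\ve^2V(h_i))\ge e^{-o(\kappa)},\qquad\|R\|_\infty\le Ca^3,\qquad\|f-\hat f\|_\infty=o(a^{5/2}).
\]
\end{lemma}

\begin{proof}
Since $a^{8/5}/\ve$ is a negative power of $a$, Lemma \ref{lem.sphere} shows that the condition on $m$ has probability at least $ca^{8n/5}$. By {\bf (d)}, {\bf (e)} and $\|\hat w\|_{C^1}\le Ca\hat\sigma$, the condition on $w$ has probability at least
\[
\exp(-C\hat\sigma^2\kappa-C\ve^2a^{-9/2})=\exp(-C\hat\sigma^2\kappa-Ca^{-1})=e^{-o(\kappa)} .
\]

On $\cG_0$ we have $\|h_i-\hat v_i\|_\infty\le Ca^{9/4}$. The function $\hat v_i$ has mean zero, and $\|\hat v_i\|_2\ge\hat\zeta_i(\frac12)\ge ca\hat\sigma^3$. Therefore $|\bar h_i|\le Ca^{9/4}$ and $V(h_i)^{1/2}\ge ca\hat\sigma^3$. It follows that
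\[
\frac{\bar h_i^2}{\ve^2V(h_i)}\le Ca^{-1}\hat\sigma^{-6}=o(\kappa),
\]
because $N>12$. This proves the bound on the product.

By \eqref{eq.zerr}, $\|\zeta-\hat\zeta\|_\infty\le Ca^{9/4}\hat\sigma^{-3}\le Ca^2$. Also $|\Sigma|\le2\hat\sigma$, so $f\le Ca$. Now \eqref{eq.lip} and Lemma \ref{lem.exact} give $\|R\|_\infty\le Ca^3$. Finally, $|f-\hat f|\le Ca^{1-1/N}a^{8/5}=o(a^{5/2})$.
\end{proof}

Put $\mathcal T=a^5\hat\alpha^5H(\hat\omega)$. By \eqref{eq.Q} and Lemma \ref{lem.G0}, on $\cG_0$ we have
\begin{equation}\label{eq.h0}
\bar h_0=\|e^{i(u-f)}-1\|_2^2-(1+o(1))\,\mathcal T ,
\end{equation}
where the error term does not depend on $u$.

\begin{proposition}\label{pr.low}
For every $\delta\in(0,1)$, uniformly on $\cG_0$,
\[
\E\bigl[\sfn(\bar h_0,\ve^2V(h_0))\bigm|m,w,\zeta\bigr]\ge
\exp\Bigl(-\kappa\Bigl(A\hat\alpha^2+\frac1{8(1-\delta)\hat\alpha^5H(\hat\omega)}+o(1)\Bigr)\Bigr).
\]
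\end{proposition}

\begin{proof}
Apply {\bf (e)} with $g=\hat f$. This replaces $u$ by $\hat f+\ve B$ and produces the factor
\[
\exp\Bigl(-A\hat\alpha^2\kappa+\ve^{-1}\!\int_0^1\hat f''B\,ds\Bigr).
\]
Split off the first term of the sine series of $B$. That is, write $B=B^\circ+\varrho\,\frac{\sqrt2}\pi\sin\pi s$, where $\varrho$ is standard Gaussian and independent of $B^\circ$, and $\|B^\circ\|_2\le\|B\|_2$. We restrict the expectation to
\[
\ve^2\|B^\circ\|_2^2\le(1-\delta)\mathcal T,\qquad-1\le\varrho\le2 .
\]
On this event $\|B\|_2\le C$, so $\ve^{-1}|\int\hat f''B|\le Ca/\ve=C\sqrt\kappa$. By {\bf (d)} and \eqref{eq.scales}, the condition on $B^\circ$ has probability at least
\[
\exp\Bigl(-\frac{(1+o(1))\kappa}{8(1-\delta)\hat\alpha^5H(\hat\omega)}\Bigr).
\]
It therefore suffices to prove that, for almost every such $B^\circ$,
\begin{equation}\label{eq.cross}
\int_{-1}^2\sfn\bigl(M(\varrho),S(\varrho)^2\bigr)\,d\varrho\ge c,\qquad\text{where }M=\bar h_0,\quad S=\ve V(h_0)^{1/2}.
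\end{equation}

By \eqref{eq.h0} and $\|f-\hat f\|_\infty=o(\mathcal T^{1/2})$, we have $M(0)<0$. At $\varrho=1$, the norm in \eqref{eq.h0} is at least $c\ve-Ca^{5/2}$, and $\ve\gg a^{5/2}$. So $M(1)>0$, and $M(\varrho_0)=0$ for some $\varrho_0\in(0,1)$.

We claim that $S_0:=S(\varrho_0)$ is positive almost surely. Otherwise $h_0\equiv0$ at $\varrho_0$. By \eqref{eq.Q}, the values $u_{1/4}$ and $u_{1/2}$ would then lie in a countable set determined by $(m,w,\zeta)$. Eliminating $\varrho_0$, we find that the non-degenerate Gaussian variable $\sqrt2B^\circ_{1/4}-B^\circ_{1/2}$ would lie in such a set. This has probability zero.

Since $|\partial_\varrho h_0|\le C\ve$, both $M$ and $S$ are $1$-Lipschitz for small $\ve$, and $S_0\le1$. On the interval $|\varrho-\varrho_0|\le S_0/2$ we thus have $|M|\le S\le3S_0/2$. There the integrand in \eqref{eq.cross} is at least $c/S_0$. The interval has length $S_0$, which proves \eqref{eq.cross}.
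\end{proof}

Combine Lemma \ref{lem.G0} and Proposition \ref{pr.low}. By \eqref{eq.Om}, $H(\hat\omega)=H(\Omega(\tau_t,\hat\alpha))+o(1)$. Letting $\delta\searrow0$, we obtain \eqref{eq.low}.

\section{Upper estimate}\label{sec.upper}

In this section we prove \eqref{eq.up1} and \eqref{eq.up2}. By Lemma \ref{lem.mom}, H\"older's inequality and $\log(1/\ve)=o(\kappa)$, the following holds for any family of events $E_t$ and any bounded $b_t\ge0$:
\begin{equation}\label{eq.hold}
\PP(E_t)\le e^{-\kappa(b_t-o(1))}\quad\Longrightarrow\quad\E[W;E_t]\le e^{-\kappa(b_t-o(1))}.
\end{equation}
Let $\Lambda$ be a large constant. Let $\cG$ be the event on which $[m]\le K$ and
\begin{align}
&\|m-m^{\omega,\phi}\|_\infty\le\Lambda a,\qquad\|u\|_*+\|w\|_*\le\Lambda a,\qquad\ve\,\Xi\le\Lambda a,\label{eq.G1}\\
&|\bar h_i|\le\Lambda a\,V(h_i)^{1/2}\qquad(0\le i\le k).\label{eq.G2}
\end{align}
By Lemma \ref{lem.sphere} and {\bf (c)}, the conditions \eqref{eq.G1} fail with probability at most $C\ve^{-C}e^{-c\Lambda^2\kappa}$. When \eqref{eq.G2} fails, we have $W\le W^*e^{-\Lambda^2\kappa/2}$. So we can fix $\Lambda$ such that, for small $t$,
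\begin{equation}\label{eq.bad}
\E[W;\,[m]\le K,\ \cG^c]\le e^{-\kappa(\sup\Psi+2)} .
\end{equation}
From now on the constants may depend on $\Lambda$. Put $\zeta^0=\int_0^\cdot v$. By \eqref{eq.zerr}, on $\cG$ we have
\begin{equation}\label{eq.zG}
\|\zeta-\zeta^0\|_\infty\le Ca^2,\qquad\|\zeta\|_*\le Ca .
\end{equation}

\begin{proposition}\label{pr.det}
Let $\hat f=\sigma^N\sin^N\pi s$, where $\sigma$ is the label of $m$. The following hold uniformly on $\cG$.
\\
{\rm (i)} $\alpha\le C$, $\|f\|_\infty\le Ca$ and $\|f-\hat f\|_\infty\le Ca^{19/10}$.
\\
{\rm (ii)} $\|u-f\|_2^2+\|R\|_2^2\le a^5(\alpha^5H(\omega)+o(1))$.
\\
{\rm (iii)} For every fixed $\alpha_0>0$, we have $|\omega-\Omega(\tau_t,\alpha)|=o(1)$ when $\alpha\ge\alpha_0$.
\end{proposition}

\begin{proof}
(i) We have $|u|\le\Lambda a$, $0\le f\le\frac14$ and $|R|\le C(f+a)^2$. Hence, pointwise,
\[
\tfrac15f^2-Ca^2\le h_0,\qquad|h_0|\le C(f^2+a^2).
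\]
With \eqref{eq.G2} for $i=0$, this gives $\|f\|_2^2\le Ca^2+Ca\|f\|_\infty^2$. By \eqref{eq.G1}, $|\Sigma-\sigma\sin\pi s|\le Ca$. Therefore
\[
\|f\|_\infty\le C(\sigma^N+a),\qquad\sigma^N\le C(\|f\|_2+a).
\]
These three inequalities give $\|f\|_2^2\le Ca^2+Ca\|f\|_2^2$. So $\|f\|_2$, $\sigma^N$ and $\|f\|_\infty$ are all at most $Ca$. In particular $|\Sigma|^{N-1}$ and $\sigma^{N-1}$ are at most $Ca^{9/10}$, which gives the bound on $f-\hat f$.

(ii) We use the interpolation inequality
\begin{equation}\label{eq.int}
\|g\|_\infty\le C\|g\|_2^{4/9}\|g\|_*^{5/9}.
\end{equation}
It holds because $|g|\ge\|g\|_\infty/2$ on an interval of length at least $c(\|g\|_\infty/\|g\|_*)^{5/2}$.

Since $[m]\le K$, part (i) gives $\|f\|_*\le Ca^{9/10}$ and $\|\rho\|_*\le Ca$. As $R$ is quadratic in $(\rho,\sin w,\sin\zeta)$, it follows from \eqref{eq.G1} and \eqref{eq.zG} that $\|R\|_*\le Ca^2$. Let $P=(e^{iu}-e^{if},R)$. Then $\|P\|_*\le Ca^{9/10}$ and $h_0=|P|^2-f^5(1+\mu\beta_1)$. By (i) and \eqref{eq.G1},
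\[
\int_0^1f^5(1+\mu\beta_1)\,ds=a^5(\alpha^5H(\omega)+o(1)).
\]
By \eqref{eq.G2} and \eqref{eq.int},
\[
\bar h_0\le\Lambda a\|h_0\|_2\le Ca\|P\|_\infty\|P\|_2+Ca^6\le Ca^{3/2}\|P\|_2^{13/9}+Ca^6 .
\]
Consequently
\[
\|P\|_2^2\le a^5(\alpha^5H(\omega)+o(1))+Ca^{3/2}\|P\|_2^{13/9}.
\]
By Young's inequality, the last term is at most $\frac12\|P\|_2^2+Ca^{27/5}$. Thus $\|P\|_2\le Ca^{5/2}$, and the last term is in fact $O(a^{46/9})=o(a^5)$. Since $|u-f|\le Ca$, we have $|e^{iu}-e^{if}|=(1+o(1))|u-f|$. This proves (ii).

(iii) By (ii) and \eqref{eq.int}, $\|R\|_\infty\le C(a^{5/2})^{4/9}(a^2)^{5/9}=Ca^{20/9}$. By \eqref{eq.lip}, \eqref{eq.G1} and \eqref{eq.zG}, the same bound holds for $R^0(m^{\omega,\phi},w,\zeta^0)$. If $\alpha\ge\alpha_0$, then $a\le\sigma^N/\alpha_0$, and therefore
\[
\|R^0(m^{\omega,\phi},w,\zeta^0)\|_\infty\le C_{\alpha_0}\sigma^{2N+2N/9}\le\sigma^{2N+9+L}
\]
for small $t$, by the choice of $N$. Lemma \ref{lem.stab} and \eqref{eq.Om} give the claim.
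\end{proof}

\begin{proof}[Proof of \eqref{eq.up1} and \eqref{eq.up2}]
Condition on $m$. We may assume that the conclusions of Proposition \ref{pr.det}(i) hold, since they depend only on $m$ and otherwise $\cG$ does not occur. Let $r^2$ be the right side of Proposition \ref{pr.det}(ii). By {\bf (e)} with $g=\hat f$,
\[
\PP(\cG\mid m)\le\PP(\|u-f\|_2\le r\mid m)
=e^{-A\alpha^2\kappa}\,\E\Bigl[e^{\ve^{-1}\int\hat f''B};\ \|\ve B+\hat f-f\|_2\le r\Bigm|m\Bigr].
\]
On the last event $\|\ve B\|_2\le Ca^{19/10}$. So the exponent inside the expectation is at most $Ca^{29/10}/\ve^2=o(\kappa)$. Anderson's inequality and the small ball estimate in {\bf (d)} now give
\begin{equation}\label{eq.cond}
\PP(\cG\mid m)\le\exp\Bigl(-\kappa\Bigl(A\alpha^2+\frac{1-o(1)}{8(\alpha^5H(\omega)+o(1))}-o(1)\Bigr)\Bigr),
\end{equation}
with errors that are uniform in $m$.

Choose $\alpha_0$ such that $1/(8\alpha_0^5\max H)>\sup\Psi+3$. By \eqref{eq.cond}, for small $t$,
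\[
\PP(\cG,\ \alpha<\alpha_0)\le e^{-\kappa(\sup\Psi+2)}.
\]
If $\alpha\ge\alpha_0$, Proposition \ref{pr.det}(iii) shows that $\cG$ can occur only when $\omega=\Omega(\tau_t,\alpha)+o(1)$. In that case \eqref{eq.cond} becomes
\[
\PP(\cG\mid m)\le e^{-\kappa(J_{\tau_t}(\alpha)-o(1))}.
\]
If in addition $m\in E_{t,\delta}$ and $t$ is small, then necessarily $J_{\tau_t}(\alpha)\ge\Psi(\tau_t)+\delta$. Therefore
\[
\PP(\cG)\le e^{-\kappa(\Psi(\tau_t)-o(1))},\qquad
\PP(\cG,\ m\in E_{t,\delta})\le e^{-\kappa(\Psi(\tau_t)+\delta-o(1))}.
\]
Together with \eqref{eq.hold} and \eqref{eq.bad}, these bounds prove \eqref{eq.up1} and \eqref{eq.up2}.
\end{proof}

\appendix
\section{Brownian bridges between antipodal points}\label{sec.app}

\begin{proof}[Proof of Lemma \ref{lem.sphere}]
The components of $m$ are independent, and the labels are uniform by rotational symmetry. On a circle factor, the end points are at distance at most $\pi/2$. The bridge is then a straight line plus $\ve B$, except for windings of total probability at most $Ce^{-c/\ve^2}$. So it remains to treat a bridge $\beta$ between the poles of a unit sphere. Write $g^\omega_s=(\cos\pi s,\omega\sin\pi s)$.

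We first prove a deterministic bound. If $\gamma$ joins the poles, has energy $\pi^2+e$, and has direction $\omega$ at time $\frac12$, then
\begin{equation}\label{eq.coer}
\|\gamma-g^\omega\|_\infty\le C\sqrt e .
\end{equation}
We may assume that $e\le1/100$. Write $\gamma_s=(\cos\vartheta_s,\omega_s\sin\vartheta_s)$ with $\vartheta_s\in[0,\pi]$. Then
\[
e=\int_0^1(\vartheta'-\pi)^2ds+\int_{\{0<\vartheta<\pi\}}|\omega'|^2\sin^2\vartheta\,ds .
\]
In particular $|\vartheta_s-\pi s|\le\sqrt e$. By symmetry, consider $s\le\frac12$. If $s\le\sqrt e$, both $\gamma_s$ and $g^\omega_s$ are within $C\sqrt e$ of the pole. If $s>\sqrt e$, then $\sin\vartheta\ge cs$ on $[s,\frac12]$. Hence $|\omega_s-\omega|\le C\sqrt e/s$, and \eqref{eq.coer} follows because $\sin\pi s\le\pi s$.

Now take the grid of mesh $1/(2\lceil\ve^{-4}\rceil)$ in $[0,1]$. Let $s\notin\{0,\frac12,1\}$ be a grid time. By {\bf (b)}, the density of $(\beta_s,\beta_{1/2})$ is at most $C\ve^{-C}e^{-e/2\ve^2}$. Here $\pi^2+e$ is the energy of a broken geodesic from pole to pole passing through these two points at these two times. By \eqref{eq.coer},
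\[
\PP(|\beta_s-g^\omega_s|>r/2)\le C\ve^{-C}e^{-cr^2/\ve^2}.
\]
The same bound holds at $s=\frac12$. We sum it over the $O(\ve^{-4})$ grid times.

It remains to control the path between grid times. The unpinned process moves by more than $\ve/4$ within some grid interval with probability at most $C\ve^{-4}e^{-c/\ve^4}$. On $[0,\frac12]$, the bridge has density at most $C\ve^{-C}e^{\pi^2/2\ve^2}$ with respect to the unpinned process. By time reversal, the same applies on $[\frac12,1]$. So the bridge has such a displacement with probability at most $Ce^{-c/\ve^4}$, which is negligible for $r\le1$. Finally, $g^\omega$ moves by less than $r/4$ within a grid interval. This completes the proof.
\end{proof}

\end{document}
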